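\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\Cap}{\operatorname{cap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\oX}{\mathring{\Xi}}
\newcommand{\eps}{\varepsilon}

\title[$\Gamma$-expansion for condensing zero-range processes]{The $\Gamma$-expansion of level-two large deviations for condensing zero-range processes: The non-reversible, non-uniform and critical cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a zero-range process with $N$ particles on a finite set and jump rates $g(n)=1+\alpha/n+o(1/n)$. Choi obtained the $\Gamma$-expansion of its level-two rate function $\mc I_N$ when $\alpha>1$ and the underlying random walk is reversible with uniform invariant measure. We remove all three restrictions. For every irreducible walk and every $\alpha\ge1$, we prove
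$$\mc I_N=\mc I^{(0)}+\frac1{N^2}\mc K+\frac1{\theta_N}\mc J .$$
The new term $\mc I^{(0)}$ is non-zero exactly when the invariant measure of the walk is not uniform. The functionals $\mc K$ and $\mc J$ are the rate functions of an absorbed diffusion and of a Markov chain, both living on the sites of maximal invariant measure. For the standard rates, $\theta_N$ has order $N^{1+\alpha}$ if $\alpha>1$ and $N^2\log N$ if $\alpha=1$. The proof also gives the limiting motion of the condensate, started from local equilibrium, in the critical non-reversible case.
\end{abstract}

\maketitle

\section{Introduction}

A metastable system settles into one of several locally stable states, stays there for a long time, and then passes quickly to another. Condensing zero-range processes are a basic example. Here $N$ particles follow a random walk on a fixed finite set, and a site holding $n$ particles emits one at a rate proportional to $g(n)\approx1+\alpha/n$. If $\alpha\ge1$, almost all particles gather at one site.

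The metastable dynamics is the motion of this condensate. For $\alpha>1$ it occurs on the time scale $N^{1+\alpha}$. This was shown for reversible walks in \cite{BL}, for the totally asymmetric walk in \cite{L14}, and in general in \cite{Seo}. For $\alpha=1$ the scale is $N^2\log N$, and the motion has been determined for symmetric walks \cite{LMS1,LMS2}. Obstacles to extending that argument are discussed in \cite[Section 1.3]{KL}.

The pre-metastable dynamics is the formation of the condensate. On the scale $N$, a fluid limit carries the mass to the sites where the invariant measure of the walk is maximal \cite{ABCJ}. If that measure is uniform, then on the scale $N^2$ the process converges to a diffusion absorbed by successive faces of a simplex \cite{BJL,BCL}.

\subsection*{Level-two large deviation}
For an irreducible chain with generator $\ms L$ on a finite set, Donsker and Varadhan \cite{DV1} showed that the occupation measure satisfies a large deviation principle with rate function
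\begin{equation}\label{DV}
I(\nu)=\sup_{u>0}\int-\frac{\ms Lu}{u}\,d\nu .
\end{equation}
For a reversible chain, $I(\nu)$ is the Dirichlet form of the square root of the density of $\nu$. In general no such formula is available.

\subsection*{Metastability and level-two large deviations}
Functionals $U_N$ on a metric space \emph{$\Gamma$-converge} to $U$ if two conditions hold:
\begin{itemize}
\item[(i)] ($\Gamma$-liminf) $\liminf U_N(\mu_N)\ge U(\mu)$ whenever $\mu_N\to\mu$;
\item[(ii)] ($\Gamma$-limsup) every $\mu$ has a recovery sequence $\mu_N\to\mu$ with $\limsup U_N(\mu_N)\le U(\mu)$.
\end{itemize}
Write $a_N\prec b_N$ if $a_N/b_N\to0$. We call $U_N=\sum_pU^{(p)}/\theta^{(p)}_N$, with $\theta_N^{(p)}\prec\theta_N^{(p+1)}$, a \emph{full $\Gamma$-expansion} if each $\theta_N^{(p)}U_N$ $\Gamma$-converges to $U^{(p)}$, the zero set of $U^{(p)}$ is the closure of $\{U^{(p+1)}<\infty\}$, and the last functional has exactly one zero. The closure is needed already in \cite{Choi}, where the diffusive term is infinite at interior Dirac masses.

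Such expansions originate in the work of Di Ges\`u and Mariani \cite{GM}. They are now known for several classes of Markov chains \cite{BGL,L23,LMiS} and of diffusions \cite{LLM,LM,KS}. The closest work is that of Choi \cite{Choi}, who proved a two-term expansion for the zero-range process when $\alpha>1$ and the walk is reversible with uniform invariant measure. In that paper reversibility is used for the $\Gamma$-limsup on the scale $N^2$, and uniformity is assumed because the diffusion limit was not available without it. The general metastable-scale theorems of \cite{Choi,KS} take resolvent convergence as a hypothesis. To our knowledge this convergence has not been established for critical non-reversible processes.

We obtain the full expansion for every irreducible walk and every $\alpha\ge1$, which is the whole condensing regime. The proof uses no scaling limit of the process. Instead of constructing recovery sequences, we pass to the limit in the equation for the principal eigenfunction of the generator plus a potential, and then apply convex duality. On the scales $N^2$ and $\theta_N$, the key point is that the discrete gradient of the eigenfunction becomes harmonic for the walk at the macroscopically empty sites. This produces the trace of the walk without any symmetry.

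Several ingredients come from earlier work. The decomposition of $\mc K$ over faces, and the measures $\lambda_A$ below, appear in the reversible case in \cite{Choi}. The projections onto faces are from \cite{BJL}, and the representation \eqref{form} is standard for this model \cite{BL,Seo}. The duality is the continuity of the Legendre transform under $\Gamma$-convergence \cite{Mos}. Weak limits of gradients and correctors are used as in homogenization \cite{Ev,Zh}. The Hamiltonians in $\mc I^{(0)}$ are of the type found in large deviations of queueing networks \cite{DE,IR}.

\section{Main Results for Zero-Range Processes}

\subsection{Condensing zero-range process}
Let $S$ be a finite set with $|S|=\kappa\ge2$. Let $r(x,y)\ge0$, with $r(x,x)=0$, be the rates of an irreducible walk with generator $\mc L_S$. Normalize its invariant measure $m$ by $\max_xm_x=1$, and put $S_\star=\{x:m_x=1\}$. Let $g:\bb N=\{0,1,\dots\}\to[0,\infty)$ satisfy
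\begin{equation}\label{g}
g(0)=0,\qquad g(n)>0\ \ (n\ge1),\qquad \lim_{n\to\infty}n(g(n)-1)=\alpha\in[1,\infty).
\end{equation}
These are our only assumptions. The process on $\mc H_N=\{\eta\in\bb N^S:\sum_x\eta_x=N\}$ has generator
$$\ms L_Nf(\eta)=\sum_{x,y}g(\eta_x)r(x,y)\,[f(\eta+e_y-e_x)-f(\eta)],$$
where $(e_x)$ is the canonical basis of $\bb R^S$.

For $p,q\in\bb R^S$ let
$$D(p,q)=\sum_{x,y}m_xr(x,y)\,p_x(q_x-q_y)=-\sum_xm_xp_x(\mc L_Sq)_x .$$
This form need not be symmetric. It vanishes if $p$ or $q$ is constant, and $D(q,q)=\frac12\sum m_xr(x,y)(q_x-q_y)^2$ is comparable to $(\osc q)^2$, where $\osc q=\max q-\min q$.

Throughout, $A$ is a non-empty subset of $S$ and $B=S\setminus A$. For $q\in\bb R^A$, let $E_Aq\in\bb R^S$ be the extension with $\mc L_SE_Aq=0$ on $B$. Then $D(p,E_Aq)$ depends on $p$ only through $p|_A$, and
\begin{equation}\label{DA}
D(p,E_Aq)=D_A(p|_A,q):=\sum_{x,y\in A}m_xr^A(x,y)\,p_x(q_x-q_y),
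\end{equation}
where $r^A$ are the rates of the trace of the walk on $A$. If $A=\{x,y\}$, then $D_A(p,q)=\Cap(x,y)(p_x-p_y)(q_x-q_y)$. This defines the capacity, which is symmetric and positive.

\subsection{Stationary measure and Euclidean embedding}
Put $a(0)=1$ and $a(n)=g(1)\cdots g(n)$. The stationary law $\rho_N$ is proportional to
$$w(\eta)=\prod_{x\in S}\frac{m_x^{\eta_x}}{a(\eta_x)} .$$
Define
$$G_N=\sum_{k=0}^N\frac1{a(k)},\qquad \theta_N=N\,a(N)\,G_N .$$
We show in Section \ref{prelim} that $N^2\prec\theta_N$. For the standard rates $a(n)=n^\alpha$, we have $\theta_N\sim G_\infty N^{1+\alpha}$ if $\alpha>1$ and $\theta_N\sim N^2\log N$ if $\alpha=1$.

Let $\Xi=\{\xi\in[0,1]^S:\sum_x\xi_x=1\}$, with vertices $\xi^x=e_x$. Set
$$O_A=\{\xi\in\bb R^S:\xi_x>0\ \text{for all } x\in A\},\quad \Xi_A=\{\xi\in\Xi:\xi_B=0\},\quad \oX_A=\Xi_A\cap O_A,$$
and $\Xi_\star=\Xi_{S_\star}$. We identify a measure on $\mc H_N$ with its image under $\eta\mapsto\eta/N$. Let $\mc I_N$ be the functional \eqref{DV} for $\ms L_N$, extended by $+\infty$ to the space $\ms P(\Xi)$ of probability measures with the weak topology.

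\subsection{$\Gamma$-convergence on the metastable time scale}
Let $\beta_\alpha=\int_0^1t^\alpha(1-t)^\alpha dt$, and consider the chain on $S_\star$ with generator
$$\bb Lf(x)=\frac1{\beta_\alpha}\sum_{y\in S_\star\setminus\{x\}}\Cap(x,y)\,[f(y)-f(x)].$$
Identify $x\in S_\star$ with $\xi^x$. Let $\mc J$ be the functional \eqref{DV} for $\bb L$ on $\ms P(S_\star)$, and $+\infty$ on the rest of $\ms P(\Xi)$.

\begin{theorem}\label{thmJ}
The functionals $\theta_N\mc I_N$ $\Gamma$-converge to $\mc J$.
\end{theorem}

The proof also describes the motion of the condensate. For $x\in S_\star$, define the valley
$$\mc E_N^x=\{\eta\in\mc H_N:\eta_y\le N/(2\kappa)\text{ for all }y\ne x\}.$$

\begin{cor}\label{cormeta}
Start the process $\eta_N(\cdot)$ from $\rho_N(\,\cdot\mid\mc E_N^{x_0})$, and let $Y$ be the chain generated by $\bb L$, started at $x_0$. For $0\le t_1<\dots<t_k$ and $x_1,\dots,x_k\in S_\star$,
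$$\lim_{N\to\infty}\bb P\big[\eta_N(t_i\theta_N)\in\mc E_N^{x_i}\text{ for all }i\big]=\bb P\big[Y(t_i)=x_i\text{ for all }i\big].$$
\end{cor}

The case of interest is $\alpha=1$ with a non-symmetric walk. The corollary concerns a local equilibrium initial law, whereas \cite{LMS2} treats, for symmetric walks, every starting point in a smaller valley.

\subsection{$\Gamma$-convergence on the diffusive time scale}
Let $A\subset S_\star$ with $|A|\ge2$. Put $\pi_A(\xi)=\prod_{x\in A}\xi_x^\alpha$ and $d\lambda_A=\pi_A^{-1}d\xi$ on $\oX_A$, where $d\xi$ is Lebesgue measure in any $|A|-1$ of the coordinates in $A$. This measure is infinite because $\alpha\ge1$. Gradients on $\oX_A$ are vectors in $\bb R^A$ modulo constants. Define
\begin{gather*}
W_A=\Big\{f\in H^1_{\rm loc}(\oX_A):\|f\|_{W_A}^2:=\int(f^2+|\nabla f|^2)\,d\lambda_A<\infty\Big\},\\
Q_A(f,h)=\int\big[2fD_A(\nabla f,\nabla h)-f^2D_A(\nabla h,\nabla h)\big]d\lambda_A,\qquad
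\mc K_A(f)=\sup_{h\in C_c^\infty(\oX_A)}Q_A(f,h).
\end{gather*}
By Young's inequality, $0\le\mc K_A(f)\le C\|f\|^2_{W_A}$. For $A=\{x\}$, put $\lambda_A=\delta_{\xi^x}$, $W_A=\bb R$ and $\mc K_A=0$. Finally, let
\begin{equation}\label{K}
\mc K(\mu)=\sum_{A\subset S_\star}\mc K_A(f_A)\quad\text{if }\ \mu=\sum_{A\subset S_\star}f_A^2\lambda_A\ \text{ with }0\le f_A\in W_A,
\end{equation}
and $\mc K(\mu)=+\infty$ otherwise.

\begin{theorem}\label{thmK}
The functionals $N^2\mc I_N$ $\Gamma$-converge to $\mc K$.
\end{theorem}

For $h\in C_c^\infty(\oX_A)$, integration by parts gives
\begin{equation}\label{LA}
Q_A(f,h)=-\int e^{-h}\mf L^Ae^h\,f^2d\lambda_A,\qquad
\mf L^A=\sum_{x,y\in A}r^A(x,y)\Big[\frac\alpha{\xi_x}(\partial_y-\partial_x)+\frac12(\partial_y-\partial_x)^2\Big].
\end{equation}
The operators $\mf L^A$ govern the absorbed diffusion of \cite{BJL,BCL} on the faces. The next statement shows that Theorem \ref{thmK} extends \cite[Theorem 2.10]{Choi} with the same limit. It is proved in Appendix \ref{appB} and is not used elsewhere.

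\begin{prop}\label{ident}
On $\ms P(\Xi_\star)$, the functional $\mc K$ is the Donsker--Varadhan functional of the absorbed diffusion with parameter $\alpha$ and rates $r^{S_\star}$. That is, it equals \eqref{DV} with the supremum taken over positive functions in the domain of the Feller generator.
\end{prop}

\subsection{$\Gamma$-convergence without acceleration}
Now let $A\subset S$ be arbitrary. Near $\oX_A$, the sites of $A$ act as reservoirs. For $\omega\in\bb N^B$, put $g_x(\omega)=1$ if $x\in A$ and $g_x(\omega)=g(\omega_x)$ if $x\in B$. Let $\omega^{x,y}=\omega+(e_y-e_x)_B$. For $p\in\bb R^S$, define
\begin{equation}\label{HA}
H_A(p)=\inf_{k:\bb N^B\to\bb R}\ \sup_{\omega\in\bb N^B}\ \sum_{x,y}g_x(\omega)r(x,y)\big(e^{p_y-p_x+k(\omega^{x,y})-k(\omega)}-1\big).
\end{equation}
The sum is jointly convex in $(p,k)$ and bounded below. Hence $H_A$ is finite and convex, and so locally Lipschitz. Adding linear functions to $k$ shows that $H_A(p)$ depends only on the differences $p_y-p_x$ with $x,y\in A$. Put $H(\xi,p)=H_A(p)$ for $\xi\in\oX_A$, and
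$$\mc I^{(0)}(\mu)=\sup_{h\in C^1(\bb R^S)}\ -\int H(\xi,\nabla h(\xi))\,\mu(d\xi).$$

\begin{theorem}\label{thm0}
The functionals $\mc I_N$ $\Gamma$-converge to $\mc I^{(0)}$.
\end{theorem}

\subsection{Other time scales}
Let $\ms N^{(0)}=\ms P(\Xi_\star)$ and $\ms N^{(1)}=\ms P(S_\star)$. Let $\ms N^{(2)}$ consist of the uniform measure on $S_\star$. Write $X_{\ms N}$ for the functional equal to $0$ on $\ms N$ and $+\infty$ elsewhere.

\begin{prop}\label{other}
The zero sets of $\mc I^{(0)},\mc K,\mc J$ are $\ms N^{(0)},\ms N^{(1)},\ms N^{(2)}$, respectively, and $\{\mc K<\infty\}$ is dense in $\ms N^{(0)}$. For a positive sequence $\vartheta_N$, the $\Gamma$-limit of $\vartheta_N\mc I_N$ is
\begin{enumerate}
\item $0$ if $\vartheta_N\prec1$;
\item $X_{\ms N^{(0)}}$ if $1\prec\vartheta_N\prec N^2$;
\item $X_{\ms N^{(1)}}$ if $N^2\prec\vartheta_N\prec\theta_N$;
\item $X_{\ms N^{(2)}}$ if $\theta_N\prec\vartheta_N$.
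\end{enumerate}
\end{prop}

In particular, the time scale $N$ of the fluid limit contributes no term of order $1/N$. Together these results give our main theorem.

\begin{theorem}\label{main}
For every irreducible $r$ and every $g$ satisfying \eqref{g}, the full $\Gamma$-expansion of $\mc I_N$ is
$$\mc I_N=\mc I^{(0)}+\frac1{N^2}\mc K+\frac1{\theta_N}\mc J .$$
\end{theorem}

The first term vanishes identically if and only if $m$ is uniform. If $|S_\star|=1$, the first term already has a unique zero, and the other two are trivial. For symmetric $r$ and $a(n)=n^\alpha$ with $\alpha>1$, we recover \cite[Theorem 2.12]{Choi}, with the constant $G_\infty$ moved from $\mc J$ to $\theta_N$.

\section{A Criterion for $\Gamma$-Convergence of Level-Two Large Deviations}

Fix $\vartheta_N>0$. For $V\in C(\Xi)$, let $\Lambda_N(V)$ be the Perron eigenvalue of $\vartheta_N\ms L_N+V(\cdot/N)$. It has a positive eigenfunction, and $|\Lambda_N(V)|\le\|V\|_\infty$. The variational formula of \cite{DV2} reads
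\begin{equation}\label{var}
\Lambda_N(V)=\max_{\mu\in\ms P(\Xi)}\Big\{\int Vd\mu-\vartheta_N\mc I_N(\mu)\Big\}.
\end{equation}

\begin{lemma}\label{dual}
Let $U:\ms P(\Xi)\to[0,\infty]$. Either of the following implies that $\vartheta_N\mc I_N$ $\Gamma$-converges to $U$.
\begin{enumerate}
\item[(a)] $U$ is convex and lower semicontinuous, and $\Lambda_N(V)\to\sup_\mu\{\int Vd\mu-U(\mu)\}$ for all $V$.
\item[(b)] The $\Gamma$-liminf condition holds, and $\liminf\Lambda_N(V)\ge\int Vd\mu-U(\mu)$ for all $V$ and $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use standard properties of $\Gamma$-limits \cite[Chapters 6--8 and 11]{DM}. The space $\ms P(\Xi)$ is compact and metrizable, so every subsequence has a further one that $\Gamma$-converges to some $F$. It suffices to show $F=U$.

The functional $F$ is convex and lower semicontinuous. By \eqref{var} and convergence of minima, $\Lambda_N(V)\to F^*(V):=\max_\mu\{\int Vd\mu-F(\mu)\}$ along the subsequence. By the Fenchel--Moreau theorem, $F(\mu)=\sup_V\{\int Vd\mu-F^*(V)\}$. In case (a) this gives $F=U$. In case (b) it gives $F\le U$, and the $\Gamma$-liminf condition gives $F\ge U$.
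\end{proof}

We also need weak compactness with respect to varying measures.

\begin{lemma}\label{weak}
Let $\sigma_N\to\sigma$ vaguely on an open set $O\subset\bb R^S$. Suppose that $\int_K|\psi_N|^2d\sigma_N$ is bounded for each compact $K\subset O$. Then, along a subsequence, $\psi_N\sigma_N\to\psi\sigma$ vaguely for some $\psi\in L^2_{\rm loc}(\sigma)$, and $\int|\psi|^2d\sigma\le\limsup\int|\psi_N|^2d\sigma_N$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the measures $\psi_N\sigma_N$ are locally bounded. Any vague limit, tested against $F\in C_c(O)$, is bounded by $\|F\|_{L^2(\sigma)}\limsup\|\psi_N\|_{L^2(\operatorname{supp}F,\sigma_N)}$. Apply the Riesz representation theorem.
\end{proof}

\section{Preliminary Estimates}\label{prelim}

The letters $c,C$ denote positive constants independent of $N$. Fix a smooth $\chi:\bb R\to[0,1]$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$. Write $|\xi_B|=\sum_{z\in B}\xi_z$.

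\subsection{The stationary weight}
By \eqref{g}, $g$ is bounded above and below by positive constants on $\{n\ge1\}$. Moreover $a(N)=N^{\alpha+o(1)}$, we have $a(j)\le Ca(k)$ for $j\le k$, and
\begin{equation}\label{rv}
a(k)/a(N)=(k/N)^\alpha(1+o(1))\quad\text{uniformly for }\delta N\le k\le N,
\end{equation}
for each $\delta>0$. Hence $\liminf a(N)G_N/N\ge\int_\delta^1t^{-\alpha}dt$. This integral diverges as $\delta\to0$, so $N^2\prec\theta_N$. Also $G_N-G_{\lfloor\delta N\rfloor}=O(N/a(N))=o(G_N)$. We can therefore fix integers $\ell_N$ with $1\prec\ell_N\prec N$ and $G_{\ell_N}\sim G_N$.

Let $c_\star=\prod_{x\notin S_\star}\sum_{k\ge0}m_x^k/a(k)$. For $A\subset S_\star$, put
$$Z_{N,A}=c_\star\,\frac{N^{|A|-1}G_N^{|S_\star|-|A|}}{a(N)^{|A|}},\qquad z_N=c_\star\frac{G_N^{|S_\star|-1}}{a(N)} .$$
Thus $Z_{N,A}=z_N$ if $|A|=1$, and $Z_{N,A}=N^2z_N/\theta_N$ if $|A|=2$. Let $w_B$ be the product of the factors of $w$ indexed by $B$, and let
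$$w_N=\sum_{\eta\in\mc H_N}w(\eta)\delta_{\eta/N},\qquad w_N'=\sum_{\zeta\in\mc H_{N-1}}w(\zeta)\delta_{\zeta/N}.$$

\begin{lemma}\label{meas}
\begin{enumerate}
\item For $A\subset S_\star$, both $w_N/Z_{N,A}$ and $w_N'/Z_{N,A}$ converge to $\lambda_A$ vaguely on $O_A$. Configurations with more than $\ell_N$ particles at some site of $B$ do not contribute to the limit.
\item The measures $w_N/z_N$ converge weakly to $\sum_{x\in S_\star}\delta_{\xi^x}$. On $\bb R^S\setminus\{\xi^x:x\in S_\star\}$, we have vaguely
$$\sigma_N:=\frac{\theta_N}{N^2z_N}\,w_N'\ \longrightarrow\ \sigma:=\sum_{A\subset S_\star,\,|A|=2}\lambda_A .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\in C_c(O_A)$. Fix $\eta_B=\omega$ and sum $w(\eta)F(\eta/N)$ over $\eta_A$. By \eqref{rv}, the result is at most $Cw_B(\omega)N^{|A|-1}a(N)^{-|A|}$ in absolute value. For $\omega\in\{0,\dots,\ell_N\}^B$ it is a Riemann sum, equal to
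$$w_B(\omega)N^{|A|-1}a(N)^{-|A|}\Big(\int Fd\lambda_A+o(1)\Big)$$
uniformly in $\omega$. The $w_B$-masses of $\{0,\dots,\ell_N\}^B$ and $\{0,\dots,N\}^B$ are both asymptotic to $c_\star G_N^{|S_\star|-|A|}$. This proves (1) for $w_N$, and the proof for $w_N'$ is the same.

For $x\notin S_\star$ and $\delta>0$, the weight of $\{\eta_x\ge\delta N\}$ is exponentially small, while $Z_{N,A}\ge N^{-C}$. So (2) follows from (1), with $|A|=1$ and $|A|=2$, by a partition of unity.
\end{proof}

\subsection{The Dirichlet form}
For $f:\mc H_N\to\bb R$ and $\zeta\in\mc H_{N-1}$, define $f^\zeta\in\bb R^S$ by $f^\zeta_x=f(\zeta+e_x)$. Since $w(\zeta+e_x)g(\zeta_x+1)=m_xw(\zeta)$,
\begin{equation}\label{form}
-\sum_\eta w\,f\,\ms L_Nh=\sum_\zeta w(\zeta)D(f^\zeta,h^\zeta).
\end{equation}
Let $\mc D_N(f)$ be this quantity for $h=f$. It is comparable to $\sum_\zeta w(\zeta)(\osc f^\zeta)^2$. With $\Theta(t)=e^t-1-t$, the same computation gives
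\begin{equation}\label{expform}
-\sum_\eta w\,f^2e^{-h}\ms L_Ne^h=\sum_\zeta w(\zeta)\Big[D\big((f^2)^\zeta,h^\zeta\big)-\sum_{x,y}m_xr(x,y)(f^\zeta_x)^2\,\Theta(h^\zeta_y-h^\zeta_x)\Big].
\end{equation}
If $f\ge0$ and $f^2w$ is a probability measure, take $u=f+\eps$ in \eqref{DV} and let $\eps\to0$ to obtain
\begin{equation}\label{ID}
\mc I_N(f^2w)\ge\mc D_N(f).
\end{equation}

\begin{lemma}\label{harnack}
If $e^{-h}\ms L_Ne^h\le C_0$ on $\mc H_N$, then $\osc h^\zeta\le C$ for all $\zeta$, where $C$ depends only on $C_0,r,g$.
\end{lemma}

\begin{proof}
Evaluating at $\zeta+e_x$ gives $g(\zeta_x+1)r(x,y)\exp(h^\zeta_y-h^\zeta_x)\le C_0+C$. So $h_y^\zeta-h_x^\zeta\le C$ whenever $r(x,y)>0$. Now use irreducibility.
\end{proof}

\begin{lemma}\label{tail}
Let $x\notin S_\star$ and $q\in(m_x,1)$. For every $\nu=f^2w$ on $\mc H_N$ and every $k$,
$$\nu(\eta_x\ge k)\le C\big(q^k\nu(\mc H_N)+\mc D_N(f)\big).$$
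\end{lemma}

\begin{proof}
Take $y\in S_\star$ and freeze the coordinates other than $x,y$, so that $\eta_x+\eta_y=n$. Let $w_j,f_j$ be the values at $\eta_x=j$. The ratio $w_{j+1}/w_j=m_xg(n-j)/g(j+1)$ is bounded, and it exceeds $q$ for a bounded number of indices $j$. Thus $w_j\le Cq^{j-i}w_i$ for $i\le j$, and
$$\sqrt{w_j}\,|f_j-f_0|\le C\sum_{i<j}q^{(j-i)/2}\sqrt{w_i}\,|f_{i+1}-f_i|.$$
Young's convolution inequality gives $\sum_{j\ge k}w_jf_j^2\le Cq^kw_0f_0^2+C\sum_iw_i(f_{i+1}-f_i)^2$. Sum over the frozen coordinates.
\end{proof}

\subsection{Sequences of bounded energy}
A function on $\bb R^S$ is regarded as a function on $\mc H_N$ through $\eta\mapsto\eta/N$.

\begin{prop}\label{compact}
Let $f_N\ge0$. Suppose that, along a subsequence, $\nu_N=f_N^2w$ converges weakly to a finite measure $\mu$ and $\limsup N^2\mc D_N(f_N)\le M<\infty$. Then $\mu=\sum_{A\subset S_\star}f_A^2\lambda_A$ with $0\le f_A\in W_A$. There is $j\in L^2(\mu;\bb R^S)$ with $2\nabla f_A=f_A\,j|_A$ on each $\oX_A$ such that, along a further subsequence,
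\begin{equation}\label{limh}
-N^2\int e^{-h}\ms L_Ne^h\,d\nu_N\to\int\big[D(j,\nabla h)-D(\nabla h,\nabla h)\big]d\mu\qquad\text{for all }h\in C^\infty(\bb R^S).
\end{equation}
If $M=0$, then $\mu$ is carried by $\{\xi^x:x\in S_\star\}$.
\end{prop}

\begin{proof}
By Lemma \ref{tail}, $\mu$ is carried by $\Xi_\star$. Let $\nu_N^x=\sum_\zeta w(\zeta)f_N(\zeta+e_x)^2\delta_{\zeta/N}$. Then
\begin{equation}\label{nux}
\int Fd\nu_N^x=\frac1{m_x}\sum_\eta\nu_N(\eta)\,g(\eta_x)\,F\Big(\frac{\eta-e_x}N\Big).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
N\Big|\int Fd(\nu_N^x-\nu_N^y)\Big|\le C\big(N^2\mc D_N(f_N)\big)^{1/2}\Big(\int F^2d(\nu_N^x+\nu_N^y)\Big)^{1/2}.
\end{equation}
Along a subsequence, all the $\nu_N^x$ therefore have a common limit. By \eqref{nux}, this limit is at most $C\mu$ and equals $\mu$ on $\{\xi_x>0\}$ for each $x\in S_\star$. Hence it is $\mu$.

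Fix $o\in S$. By \eqref{CS} and the Riesz theorem, along a further subsequence $N(\nu_N^x-\nu_N^o)\to j_x\mu$ weakly, with $\int|j|^2d\mu\le CM$. Insert $h^\zeta_x=h(\zeta/N)+N^{-1}\partial_xh(\zeta/N)+O(N^{-2})$ into \eqref{expform}. The two terms there converge to the two terms in \eqref{limh}.

Now let $x,y\in A\subset S_\star$ and $F\in C_c^\infty(O_A)$. By \eqref{nux} and \eqref{g},
$$\int F\,(j_x-j_y)\,d\mu=\int\Big[\Big(\frac\alpha{\xi_x}-\frac\alpha{\xi_y}\Big)F-(\partial_x-\partial_y)F\Big]d\mu .$$
Replace $F$ by $\pi_AF\,\chi(|\xi_B|/\delta)$. The last factor is annihilated by $\partial_x-\partial_y$. Letting $\delta\to0$, we find that the measure $\pi_A\mu|_{\oX_A}$ has distributional gradient $j|_A\,\pi_A\mu|_{\oX_A}$ on $\oX_A$.

A measure whose gradient is a measure is absolutely continuous. So $\pi_A\mu|_{\oX_A}=\varrho\,d\xi$, with $\varrho\in W^{1,1}_{\rm loc}$ and $\nabla\varrho=\varrho\,j|_A$. Differentiating $\sqrt{\varrho+\eps}$ and letting $\eps\to0$, we see that $f_A=\sqrt\varrho$ belongs to $W_A$ and satisfies $2\nabla f_A=f_A\,j|_A$.

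If $M=0$, each $f_A$ is constant. For $|A|\ge2$ the constant is zero, because $\lambda_A$ is infinite.
\end{proof}

\section{Proof of Theorem \ref{thmJ}}

Put $\langle f,h\rangle_N=z_N^{-1}\sum_\eta wfh$, with norm $\|\cdot\|_N$. For $f:S_\star\to\bb R$, let $\hat f_N=\sum_xf(x)\mathbf 1_{\mc E_N^x}$. Write $f_N\rightsquigarrow f$ if $\|f_N-\hat f_N\|_N\to0$. By Lemma \ref{meas}(2), inner products converge under $\rightsquigarrow$ to those of the counting measure on $S_\star$. Also $V\rightsquigarrow V|_{S_\star}$, and $f_N\rightsquigarrow f$ implies $Vf_N\rightsquigarrow Vf$, for $V\in C(\Xi)$.

\begin{prop}\label{meta}
Let $f_N\ge0$ and $b_N=-\theta_N\ms L_Nf_N$, and suppose that $\|f_N\|_N$ and $\|b_N\|_N$ are bounded.
\begin{enumerate}
\item Every subsequence has a further one along which $f_N\rightsquigarrow f$ for some $f\ge0$.
\item If $f_N\rightsquigarrow f$ and $b_N\rightsquigarrow b$ along a subsequence, then $-\bb Lf=b$.
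\end{enumerate}
\end{prop}

\begin{proof}
Since $\theta_N\mc D_N(f_N)/z_N=\langle f_N,b_N\rangle_N$, we have
\begin{equation}\label{energy}
\mc D_N(f_N)\le Cz_N/\theta_N .
\end{equation}

\emph{Step 1: compactness.} Apply Proposition \ref{compact}, with $M=0$, to $f_N/\sqrt{z_N}$. It shows that the norm of $f_N$ outside the valleys tends to zero.

Let $n=\lfloor N/(2\kappa)\rfloor$, and parametrize $\mc E_N^x$ by $(\eta_y)_{y\ne x}\in\{0,\dots,n\}^{S\setminus\{x\}}$. On this set $w$ is comparable to $a(N)^{-1}\prod_{y\ne x}p_y(\eta_y)$, where $p_y(k)=m_y^k/a(k)$. Since $p_y(k)\le Cp_y(i)$ for $i\le k$, the Cauchy--Schwarz inequality gives
$$\sum_{k\le n}p_y(k)(\varphi(k)-\varphi(0))^2\le Cn^2\sum_{i<n}p_y(i)(\varphi(i+1)-\varphi(i))^2 .$$
Poincar\'e inequalities tensorize, and increasing $\eta_y$ by one means moving a particle from $x$ to $y$. Hence, by \eqref{energy},
$$\min_{s\ge0}\|(f_N-s)\mathbf 1_{\mc E_N^x}\|_N^2\le CN^2\mc D_N(f_N)/z_N\le CN^2/\theta_N\to0 .$$
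The minimizing constants are bounded, so (1) follows.

\emph{Step 2: the limiting gradient.} Fix $o\in S$ and put $\psi_N(\zeta/N)=N(f_N^\zeta-f_N(\zeta+e_o))\in\bb R^S$. By \eqref{energy}, $\int|\psi_N|^2d\sigma_N\le C$. By Lemmas \ref{weak} and \ref{meas}, we may assume that $\psi_N\sigma_N\to\psi\sigma$ vaguely away from the vertices in $S_\star$, with $\psi\in L^2(\sigma)$.

Let $\Phi\in C^\infty(\bb R^S)$ be constant near each of these vertices. By \eqref{form}, $\langle\Phi,b_N\rangle_N=\int D(N\Phi^\zeta,\psi_N)\,d\sigma_N$. In the limit,
\begin{equation}\label{weakmeta}
\sum_{x\in S_\star}\Phi(\xi^x)b(x)=\int D(\nabla\Phi,\psi)\,d\sigma .
\end{equation}
Fix $A=\{x,y\}\subset S_\star$, parametrize $\oX_A$ by $t=\xi_x$, and put $v(t)=\psi_x-\psi_y$. Take $\Phi=\xi_zF$ with $z\in B$ and $F\in C_c^\infty(O_A)$. Then \eqref{weakmeta} reads $\int F\,D(e_z,\psi)\,d\lambda_A=0$. Thus $\mc L_S\psi=0$ on $B$, almost everywhere on this edge. By \eqref{DA},
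$$D(\nabla\Phi,\psi)=\Cap(x,y)\,\frac{d\Phi}{dt}\,v(t)\quad\text{on }\oX_A$$
for every $\Phi$. Taking $\Phi\in C_c^\infty(O_A)$ in \eqref{weakmeta} now shows that $v(t)=c_{xy}\,t^\alpha(1-t)^\alpha$ for a constant $c_{xy}$. We claim that
\begin{equation}\label{tele}
\int_0^1v(t)\,dt=f(x)-f(y).
\end{equation}
Granting this, $c_{xy}=(f(x)-f(y))/\beta_\alpha$, and \eqref{weakmeta} becomes
$$\sum_x\Phi(\xi^x)b(x)=\frac1{\beta_\alpha}\sum_{\{x,y\}\subset S_\star}\Cap(x,y)\big(\Phi(\xi^x)-\Phi(\xi^y)\big)\big(f(x)-f(y)\big).$$
The values $\Phi(\xi^x)$ are arbitrary, so this is (2).

\emph{Step 3: proof of \eqref{tele}.} Let $\mathsf E_N$ denote expectation for the probability $\mathsf P_N$ on $\{0,\dots,\ell_N\}^B$ proportional to $w_B$. Its normalizing constant is asymptotic to $z_Na(N)/G_N$. Given $\omega$ in this set, let $n=N-|\omega|$. Let $\varphi_k$ be the value of $f_N$ at $(\eta_x,\eta_y,\eta_B)=(k,n-k,\omega)$, and put $d_k=\varphi_{k+1}-\varphi_k$.

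The corresponding $\zeta=(k,n-1-k,\omega)$ satisfies $w(\zeta)\ge c\,w_B(\omega)/a(N)^2$. So \eqref{energy} gives
\begin{equation}\label{dk}
\mathsf E_N\sum_{k<n}d_k^2\le C\,\frac{a(N)G_N}{\theta_N}=\frac CN .
\end{equation}
In particular, $\mathsf E_N\max_{k\le\ell_N}|\varphi_k-\varphi_0|\le C(\ell_N/N)^{1/2}\to0$.

The configurations with $k\le\ell_N$ lie in $\mc E_N^y$. On them $w/z_N=(1+o(1))\,\mathsf P_N(\omega)/(a(k)G_N)$ uniformly. Since $f_N\rightsquigarrow f$ and $G_{\ell_N}\sim G_N$, it follows that $\mathsf E_N|\varphi_0-f(y)|\to0$. Likewise $\mathsf E_N|\varphi_n-f(x)|\to0$. Therefore
$$\mathsf E_N\sum_kd_k\to f(x)-f(y).$$

Let $F\in C_c((0,1))$ satisfy $0\le F\le1$ and $F=1$ on $[\delta,1-\delta]$. By \eqref{dk}, inserting the factor $F(k/N)$ changes the left side by at most $C\sqrt\delta+o(1)$. Where $F(k/N)\ne0$, \eqref{rv} gives
$$\mathsf P_N(\omega)\,d_k=(1+o(1))\,\big(\pi_A\,(\psi_{N,x}-\psi_{N,y})\,\sigma_N\big)(\zeta/N).$$
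The configurations with $\zeta_B\notin\{0,\dots,\ell_N\}^B$ are negligible on compact subsets of $O_A$, by Lemma \ref{meas}(1) and the $L^2$ bound on $\psi_N$. Hence $\mathsf E_N\sum_kF(k/N)d_k\to\int_0^1Fv\,dt$. Letting $\delta\to0$ proves \eqref{tele}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmJ}]
Take $\vartheta_N=\theta_N$ and $V\in C(\Xi)$. Let $u_N$ be the positive eigenfunction with $\|u_N\|_N=1$, so that $-\theta_N\ms L_Nu_N=(V-\Lambda_N(V))u_N$. By Proposition \ref{meta}, every subsequence has a further one along which $\Lambda_N(V)\to\Lambda$ and $u_N\rightsquigarrow u$, where $u\ge0$, $u\ne0$ and $(\bb L+V)u=\Lambda u$.

Since $\bb L$ is irreducible, $\Lambda$ is the Perron eigenvalue of $\bb L+V$. By the formula \eqref{var} for $\bb L$, it equals $\max_\mu\{\int Vd\mu-\mc J(\mu)\}$. Apply Lemma \ref{dual}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormeta}]
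For $\varphi\ge0$ on $S_\star$, let $f_N=(1-\theta_N\ms L_N)^{-1}\hat\varphi_N$. Then $f_N\ge0$ and $\|f_N\|_N\le\|\hat\varphi_N\|_N$. Proposition \ref{meta} gives $f_N\rightsquigarrow f:=(1-\bb L)^{-1}\varphi$ and $\theta_N\ms L_Nf_N\rightsquigarrow\bb Lf$. By linearity, every $f$ has an approximating sequence with these two properties.

By the Trotter--Kurtz theorem \cite[Theorem 1.6.1]{EK}, this implies convergence of the contraction semigroups: $\varphi_N\rightsquigarrow\varphi$ implies $e^{t\theta_N\ms L_N}\varphi_N\rightsquigarrow e^{t\bb L}\varphi$. Multiplication by the indicator of a valley also respects $\rightsquigarrow$. The Markov property now gives the result by induction on $k$.
\end{proof}

\section{Proof of Theorem \ref{thmK}: $\Gamma$-liminf Part}

Let $\nu_N=f_N^2w\to\mu$. We may pass to a subsequence along which $N^2\mc I_N(\nu_N)$ converges to a finite limit $L$. By \eqref{ID}, Proposition \ref{compact} applies. Thus $\mu=\sum_Af_A^2\lambda_A$, and for every smooth $h$,
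\begin{equation}\label{Lh}
L\ge\int\big[D(j,\nabla h)-D(\nabla h,\nabla h)\big]d\mu .
\end{equation}
By Lemma \ref{hardy}, $\mu(0<\xi_z\le\delta)=o(\delta^2)$ for every $z\in S$.

For each $A\subset S_\star$ with $|A|\ge2$, take $h_A\in C_c^\infty(\oX_A)$ and extend it to an element of $C_c^\infty(O_A)$. Following \cite{BJL}, define the linear map $\gamma_A$ by $(\gamma_A\xi)_x=\xi\cdot E_Ae_x$ for $x\in A$ and $(\gamma_A\xi)_z=0$ for $z\in B$. It fixes $\Xi_A$, and $\nabla(h_A\circ\gamma_A)=E_A\nabla h_A$ on $\Xi_A$. Put
$$h^\delta(\xi)=\sum_A\chi\big(|\xi_{S\setminus A}|/\delta\big)\,h_A(\gamma_A\xi).$$
The gradient of the term indexed by $A$ equals $E_A\nabla h_A$ on $\oX_A$. On the rest of $\Xi$ it vanishes unless $0<|\xi_B|\le\delta$. There it is $O(1/\delta)$, and that set has $\mu$-measure $o(\delta^2)$. Therefore
$$\nabla h^\delta\to\sum_A\mathbf 1_{\oX_A}E_A\nabla h_A\quad\text{in }L^2(\mu)\text{ as }\delta\to0 .$$
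Insert $h^\delta$ in \eqref{Lh}, and use \eqref{DA} and $2\nabla f_A=f_Aj|_A$. We obtain $L\ge\sum_AQ_A(f_A,h_A)$. Taking the supremum over each $h_A$ gives $L\ge\mc K(\mu)$. \qed

\section{Proof of Theorem \ref{thmK}: $\Gamma$-limsup Part}

Take $\vartheta_N=N^2$ and $V\in C(\Xi)$. Pass to a subsequence along which $\Lambda_N(V)$ converges to its lower limit $\Lambda$. By Lemma \ref{dual}(b) and \eqref{K}, it suffices to prove that
\begin{equation}\label{goal}
\mc K_A(f)\ge\int(V-\Lambda)f^2\,d\lambda_A\qquad\text{for all }A\subset S_\star,\ f\in W_A .
\end{equation}
Fix $A$ and $o\in A$. Let $e^{h_N}$ be a positive eigenfunction, and put
$$\lambda_N=w_N'/Z_{N,A},\qquad \psi_N(\zeta/N)=N\big(h_N^\zeta-h_N(\zeta+e_o)\big)\in\bb R^S .$$
By Lemma \ref{harnack}, $|\psi_N|\le CN$. Let $\phi\in C_c^\infty(O_A)$. Multiply the equation $-N^2e^{-h_N}\ms L_Ne^{h_N}=V-\Lambda_N(V)$ by $\phi^2w/Z_{N,A}$ and sum. By \eqref{expform} and Lemma \ref{meas},
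\begin{equation}\label{tested}
\int\Big[D\big(N(\phi^2)^\zeta,\psi_N\big)-\sum_{x,y}m_xr(x,y)(\phi_x^\zeta)^2N^2\Theta\Big(\frac{\psi_{N,y}-\psi_{N,x}}N\Big)\Big]d\lambda_N\to\int(V-\Lambda)\phi^2d\lambda_A .
\end{equation}

\emph{Step 1: an energy bound.} Modulo constants, $N(\phi^2)^\zeta=2\phi\nabla\phi+O(1/N)$, evaluated at $\zeta/N$. Also $(\phi_x^\zeta)^2\ge\frac12\phi^2-CN^{-2}$, and $\Theta(t)\ge ct^2$ for bounded $t$. Since $|\psi_N|\le CN$, the integrand in \eqref{tested} is at most
$$C(1+|\phi||\psi_N|)-c\,\phi^2|\psi_N|^2,$$
with constants depending on $\phi$. For large $N$ it vanishes outside a fixed compact subset of $O_A$, whose $\lambda_N$-mass is bounded. Hence $\int\phi^2|\psi_N|^2d\lambda_N$ is bounded. By Lemma \ref{weak}, we may assume that $\psi_N\lambda_N\to\psi\lambda_A$ vaguely on $O_A$, with $\psi\in L^2_{\rm loc}(\lambda_A)$.

\emph{Step 2: passage to the limit.} The first term in \eqref{tested} converges to $\int D(\nabla\phi^2,\psi)\,d\lambda_A$. The Legendre transform of $\Theta$ is $(1+s)\log(1+s)-s$, so
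$$N^2\Theta(t/N)\ge st-s^2/2-o(1)$$
uniformly in $t\in\bb R$ and bounded $s$. Use this with $s=s_{xy}(\zeta/N)$, where $s_{xy}\in C_c(O_A)$. Let $N\to\infty$, and then let $s_{xy}\to\psi_y-\psi_x$ in $L^2(\phi^2\lambda_A)$. We obtain
\begin{equation}\label{super}
\int\big[D(\nabla\phi^2,\psi)-\phi^2D(\psi,\psi)\big]d\lambda_A\ge\int(V-\Lambda)\phi^2\,d\lambda_A .
\end{equation}
If $A=\{x\}$, take $\phi=1$ near $\xi^x$. This gives $V(\xi^x)\le\Lambda$, which is \eqref{goal}. From now on $|A|\ge2$.

\emph{Step 3: $\psi$ is harmonic on $B$.} Let $z\in B$ and $F\in C^\infty(\bb R^S)$, and replace $\phi$ by $\phi\exp(\xi_zF/2)$ in \eqref{super}. On $\Xi_A$, this leaves $\phi^2$ unchanged and adds $\phi^2Fe_z$ to $\nabla\phi^2$. So the linear functional $F\mapsto\int\phi^2F\,D(e_z,\psi)\,d\lambda_A$ is bounded below, and therefore vanishes. Hence $\psi=E_A(\psi|_A)$ almost everywhere.

\emph{Step 4: $\psi|_A$ is a gradient.} Let $x,y\in A$. By the definition of $\psi_N$, the increment of $\psi_{N,x}$ under $\zeta\mapsto\zeta+e_y-e_o$ equals the increment of $\psi_{N,y}$ under $\zeta\mapsto\zeta+e_x-e_o$. Multiply this identity by
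$$N\,F(\zeta/N)\,\frac{w_B(\zeta_B)}{a(N)^{|A|}Z_{N,A}},\qquad F\in C_c^\infty(O_A),$$
and sum by parts. The last factor is invariant under both shifts. By \eqref{rv}, it equals $(\pi_A+o(1))\lambda_N(\zeta/N)$ on compact subsets of $O_A$. In the limit,
$$\int\psi_x\,(\partial_y-\partial_o)F\,d\xi=\int\psi_y\,(\partial_x-\partial_o)F\,d\xi .$$
Since $\oX_A$ is convex, $\psi|_A=\nabla h$ for some $h\in H^1_{\rm loc}(\oX_A)$.

By Steps 3 and 4 and \eqref{DA}, the inequality \eqref{super} says that $Q_A(\phi,h)\ge\int(V-\Lambda)\phi^2d\lambda_A$ for all $\phi\in C_c^\infty(\oX_A)$. Lemma \ref{approx} now gives \eqref{goal}. \qed

\section{Proof of Theorem \ref{thm0}}

\subsection{$\Gamma$-liminf part}
Let $\mu_N\to\mu$, where we may assume that $\mu_N$ is carried by $\mc H_N/N$. Fix $h\in C^1(\bb R^S)$ and $\eps\in(0,1)$. In this subsection $C$ may depend on $h$, but not on $\eps$.

Choose finitely many disjoint compact sets $K_i\subset\oX_{A_i}$ and vectors $p^i$ such that $\mu(\bigcup_iK_i)\ge1-\eps$ and $|\nabla h-p^i|\le\eps$ on $K_i$. Let $B_i=S\setminus A_i$. Choose $k_i$, with $k_i(0)=0$, attaining the infimum in \eqref{HA} for $H_{A_i}(p^i)$ up to $\eps$.

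The proof of Lemma \ref{harnack} shows that $x\mapsto p^i_x+k_i(\omega+(e_x)_{B_i})$ has oscillation at most $C$, for every $\omega$. Since $A_i\neq\varnothing$, the function $k_i$ is $C$-Lipschitz.

Take smooth $\chi_i:\bb R^S\to[0,1]$ with disjoint compact supports and $\chi_i=1$ near $K_i$. Then take $\delta>0$ with $\delta\|\nabla\chi_i\|_\infty\le1$ for all $i$. Writing $[t]_M=(t\wedge M)\vee(-M)$, put
$$h_N(\eta)=Nh(\eta/N)+\sum_i\chi_i(\eta/N)\,\big[k_i(\eta_{B_i})\big]_{\delta N}.$$
A jump changes $h_N$ by at most $C$, so $e^{-h_N}\ms L_Ne^{h_N}\le C$ everywhere.

Let $U_i$ be disjoint, sufficiently small neighborhoods of the $K_i$. Near $U_i$ we have $\chi_i=1$, the truncation is inactive, $|\nabla h-p^i|\le2\eps$, and $g(\eta_x)\to1$ uniformly for $x\in A_i$. Hence, for large $N$,
$$e^{-h_N}\ms L_Ne^{h_N}(\eta)\le H_{A_i}(p^i)+C\eps\qquad\text{if }\eta/N\in U_i .$$
Since $\liminf\mu_N(U_i)\ge\mu(K_i)$, we have $\limsup\sum_i|\mu_N(U_i)-\mu(K_i)|\le\eps$. Taking $u=e^{h_N}$ in \eqref{DV} gives
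$$\liminf\mc I_N(\mu_N)\ge-\sum_i\mu(K_i)H_{A_i}(p^i)-C\eps\ge-\int H(\xi,\nabla h)\,d\mu-C\eps .$$
Let $\eps\to0$ and take the supremum over $h$.

\subsection{$\Gamma$-limsup part}
Take $\vartheta_N=1$ and $V\in C(\Xi)$. Pass to a subsequence along which $\Lambda_N(V)$ converges to its lower limit $\Lambda$. Let $e^{h_N}$ be the positive eigenfunction with $\min h_N=0$. By Lemma \ref{harnack}, the functions $\xi\mapsto N^{-1}h_N(N\xi)$ are uniformly Lipschitz. Extend them to $\bb R^S$ with the same constant. Along a further subsequence, they converge locally uniformly to a Lipschitz function $h$.

Let $T_A=\{v\in\bb R^S:v_B=0,\ \sum_xv_x=0\}$. Let $\varphi$ be a smooth probability density on $T_A$ supported in $\{|v|\le\eps\}$, or the Dirac mass at $0$ if $|A|=1$. Put $h_A=h*\varphi$ and $V_A=V*\varphi$. The derivatives of $h_A$ along $T_A$ exist and are continuous on all of $\bb R^S$.

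\begin{lemma}\label{subsol}
If $\xi\in\oX_A$ and $\min_{x\in A}\xi_x>\eps$, then $H_A(\nabla h_A(\xi))\le\Lambda-V_A(\xi)$.
\end{lemma}

\begin{proof}
Choose $\eta^N\in\mc H_N$ with $\eta_B^N=0$ and $\eta^N/N\to\xi$. Let $\varphi_N$ be the probability on $T_A\cap\bb Z^S$ proportional to $\varphi(\cdot/N)$. For $s\in\bb Z^A\times\bb N^B$ with $\sum_xs_x=0$, and $N$ large, put
$$\bar h_N(s)=\sum_v\varphi_N(v)\,h_N(\eta^N+s-v).$$
These functions have uniformly bounded increments. So, along a subsequence, $\bar h_N-\bar h_N(0)$ converges pointwise to some $\bar h$. Average the eigenvalue equation against $\varphi_N$. Using Jensen's inequality and $g(n)\to1$, we get
\begin{equation}\label{jensen}
\sum_{x,y}g_x(s_B)r(x,y)\big(e^{\bar h(s+e_y-e_x)-\bar h(s)}-1\big)\le\Lambda-V_A(\xi)\qquad\text{for all }s.
\end{equation}
For $x,y\in A$, summation by parts gives
$$\bar h_N(s+e_y-e_x)-\bar h_N(s)=\sum_v\big[\varphi_N(v+e_y-e_x)-\varphi_N(v)\big]h_N(\eta^N+s-v)\to(\partial_y-\partial_x)h_A(\xi).$$
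Let $p\in\bb R^S$ be any vector with these differences $p_y-p_x$ on $A$. Then $\bar h(s)=p\cdot s+k(s_B)$ for some $k:\bb N^B\to\bb R$. Comparing \eqref{jensen} with \eqref{HA} proves the lemma.
\end{proof}

Fix $\mu\in\ms P(\Xi)$ and $\delta>0$. Choose compact sets $K_A\subset\oX_A$ with $\mu(\bigcup_AK_A)\ge1-\delta$. Choose smooth $\chi_A:\bb R^S\to[0,1]$ with disjoint compact supports and $\chi_A=1$ near $K_A$. Take $\eps$ so small that Lemma \ref{subsol} applies on each $K_A$, that $|V_A-V|\le\delta$ there, and that $\|h_A-h\|_\infty\|\nabla\chi_A\|_\infty\le1$.

The function $h+\sum_A\chi_A(h_A-h)$ equals $h_A$ near $K_A$, and its Lipschitz constant is bounded independently of $\delta$. Mollifying it in $\bb R^S$ on a small enough scale gives a smooth $\tilde h$ with
$$|\nabla\tilde h|\le C,\qquad H(\xi,\nabla\tilde h(\xi))\le\Lambda-V(\xi)+2\delta\quad\text{on }\textstyle\bigcup_AK_A .$$
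Therefore $\mc I^{(0)}(\mu)\ge\int Vd\mu-\Lambda-C\delta$. Let $\delta\to0$ and apply Lemma \ref{dual}(b). \qed

\section{Proof of Proposition \ref{other}}

The measures in \eqref{K} with smooth compactly supported $f_A$ have finite $\mc K$ and are dense in $\ms N^{(0)}$. Their recovery sequences for $N^2\mc I_N$ satisfy $\mc I_N\to0$. So $\mc I^{(0)}$ vanishes on them, and on $\ms N^{(0)}$ by lower semicontinuity. Conversely, Lemma \ref{tail} and \eqref{ID}, applied to a recovery sequence for $\mc I_N$, give $\mu(\Xi\setminus\Xi_\star)\le C\,\mc I^{(0)}(\mu)$.

By definition, $\mc K=0$ on $\ms N^{(1)}$. If $\mc K(\mu)=0$, apply Proposition \ref{compact} with $M=0$ to a recovery sequence to get $\mu\in\ms N^{(1)}$. Since $\bb L$ is irreducible and symmetric, $\mc J$ is finite on $\ms N^{(1)}$ and vanishes only at the uniform measure.

Statement (1) holds because $\mc I_N\le\|g\|_\infty\sum_{x,y}r(x,y)$ on $\ms P(\mc H_N)$. In (2)--(4), the limit is $+\infty$ off the stated set because the $\Gamma$-limit at the preceding scale is positive there.

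For the upper bound in (2), use recovery sequences for $\mc K$, the density just proved, and the lower semicontinuity of the $\Gamma$-upper limit. In (3), use recovery sequences for $\mc J$. In (4), use $\rho_N$, which satisfies $\mc I_N(\rho_N)=0$ and converges to the uniform measure on $S_\star$ by Lemma \ref{meas}(2). \qed

\appendix

\section{The Spaces $W_A$}

Let $A\subset S_\star$ with $|A|\ge2$, and put $\chi_\delta(\xi)=\prod_{x\in A}(1-\chi(\xi_x/\delta))\in C_c^\infty(\oX_A)$.

\begin{lemma}\label{hardy}
If $f\in W_A$ and $x\in A$, then $\int_{\{\xi_x\le\delta\}}f^2d\lambda_A=o(\delta^2)$. Consequently $\int f^2|\nabla\chi_\delta|^2d\lambda_A\to0$, and $C_c^\infty(\oX_A)$ is dense in $W_A$.
\end{lemma}

\begin{proof}
Take $y\in A\setminus\{x\}$ and freeze the other coordinates. Then $t=\xi_x$ ranges over an interval $(0,L)$, and the weight is a constant multiple of $\omega(t)=t^{-\alpha}(L-t)^{-\alpha}\ge1$. On almost every such line, $\int(f^2+f'^2)\,\omega\,dt<\infty$. So $f$ is continuous on $[0,L]$. It vanishes at both ends, because $\omega$ is not integrable there.

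Since $\omega$ decreases on $(0,L/2]$, we have $f(t)^2\omega(t)\le t\int_0^tf'^2\omega$ for $t\le L/2$. The symmetric bound holds for $t\ge L/2$. In both cases, if $t\le\delta$,
$$f(t)^2\omega(t)\le\delta\int_0^{L\wedge2\delta}f'^2\omega .$$
Integrating gives
$$\int_{\{\xi_x\le\delta\}}f^2d\lambda_A\le C\delta^2\int_{\{\xi_x\le2\delta\}}|\nabla f|^2d\lambda_A=o(\delta^2).$$
Since $|\nabla\chi_\delta|\le C/\delta$, the second claim follows. Hence $\chi_\delta f\to f$ in $W_A$, and $\chi_\delta f$ can be mollified.
\end{proof}

\begin{lemma}\label{approx}
Let $U$ be bounded and $h\in H^1_{\rm loc}(\oX_A)$. Suppose $Q_A(\phi,h)\ge\int U\phi^2d\lambda_A$ for all $\phi\in C_c^\infty(\oX_A)$. Then $\mc K_A(f)\ge\int Uf^2d\lambda_A$ for all $f\in W_A$.
\end{lemma}

\begin{proof}
The hypothesis and Young's inequality give
\begin{equation}\label{mult}
\int\phi^2|\nabla h|^2d\lambda_A\le C\|\phi\|_{W_A}^2 .
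\end{equation}
By density, \eqref{mult} extends to $W_A$, and then so does the hypothesis. It remains to approximate $f\nabla h$ in $L^2(\lambda_A)$ by $f\nabla h_n$ with $h_n\in C_c^\infty(\oX_A)$.

By dominated convergence, we may replace $h$ by its truncation $[h]_M$. By Lemma \ref{hardy}, we may then replace it by $k=\chi_\delta[h]_M$. As $k$ has compact support, \eqref{mult} gives $\int\phi^2|\nabla k|^2d\xi\le C\|\phi\|_{H^1}^2$ for all $\phi\in H^1$ on the affine hull of $\Xi_A$.

By Jensen's inequality and translation invariance, the mollifications $k_\eps$ satisfy this bound with the same constant. For bounded $\phi$, we have $\phi\nabla k_\eps\to\phi\nabla k$ in $L^2$. By the uniform bound and density, this convergence holds for every $\phi\in H^1$. Apply it to $\phi=\chi_{\delta'}f$, where $\chi_{\delta'}=1$ near the support of $k$.
\end{proof}

\section{Proof of Proposition \ref{ident}}\label{appB}

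The trace of a trace is a trace, so $\mc K$ depends only on $\alpha$ and $r^{S_\star}$. We may thus assume $S=S_\star$. Let $(P_t)$ be the semigroup of the absorbed diffusion, and let $\widetilde{\mc K}$ be its Donsker--Varadhan functional. We use four known results.

\begin{enumerate}
\item[(F1)] \cite[Sections 2 and 8]{BCL} For $\alpha\ge1$, the diffusion is Feller with continuous paths. It is the limit in law of $\eta_N(tN^2)/N$ whenever the starting points converge. A coordinate that reaches $0$ stays there. Started in $\oX_A$, the diffusion solves the martingale problem for $\mf L^A$ on $C_c^\infty(\oX_A)$.
\item[(F2)] \cite[Proposition 5.3]{Choi} Such convergence to a Feller process implies the $\Gamma$-liminf condition for $N^2\mc I_N$ and $\widetilde{\mc K}$.
\item[(F3)] \cite{DV1}, \cite[Section 6]{Choi} For bounded Borel $u$ with $\inf u>0$, we have $-\int\log(P_tu/u)\,d\mu\le t\,\widetilde{\mc K}(\mu)$.
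\item[(F4)] \cite{BR} Let $\nu$ be a finite measure on $\bb R^d$ and $b\in L^2(\nu;\bb R^d)$. If $\int(\Delta h+b\cdot\nabla h)\,d\nu=0$ for all $h\in C_c^\infty(\bb R^d)$, then $\nu=\varphi^2dx$ with $\varphi\in H^1(\bb R^d)$.
\end{enumerate}

By (F2) and Theorem \ref{thmK}, $\widetilde{\mc K}\le\mc K$. For the converse, suppose $\widetilde{\mc K}(\mu)<\infty$ and put $\mu_A=\mu|_{\oX_A}$. Let $u_A\in C^\infty(\oX_A)$ be bounded above and below by positive constants, with $\mf L^Au_A$ bounded above. We claim that
\begin{equation}\label{faces}
-\sum_A\int\frac{\mf L^Au_A}{u_A}\,d\mu_A\le\widetilde{\mc K}(\mu).
\end{equation}
As in \cite[Section 7]{Choi}, we give much larger weights to larger faces. Put $u=M^{|A|}u_A$ on $\oX_A$, with $M$ so large that the values of $u$ on $\Xi_A\setminus\oX_A$ lie below $\inf_{\oX_A}u$, for every $A$.

Start the diffusion at $\xi\in\oX_A$. Let $\tau$ be its exit time from $\oX_A$, and let $\tau_n\uparrow\tau$ be the exit times from an exhaustion by compact sets. By absorption, $u(\xi_t)\le\liminf_nu(\xi_{t\wedge\tau_n})$. Dynkin's formula and Fatou's lemma give, for each $R>0$,
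$$P_tu(\xi)-u(\xi)\le\bb E_\xi\int_0^{t\wedge\tau}\max\{\mf L^Au(\xi_s),-R\}\,ds .$$
So $(P_tu-u)/t$ is uniformly bounded above, and its upper limit as $t\to0$ is at most $\mf L^Au(\xi)$. Now (F3), the bound $\log s\le s-1$, and Fatou's lemma give \eqref{faces}.

Fix $A$ with $|A|\ge2$, and take constant functions on the other faces. Since the uniform measure is invariant for $r^A$, direct computation gives $\mf L^A\pi_A=-\alpha\,\pi_A\sum_{x,y\in A}r^A(x,y)\xi_x^{-2}$. Taking $u_A=\eps+\pi_A$ in \eqref{faces} and letting $\eps\to0$, we obtain
\begin{equation}\label{invsq}
\int\sum_{x\in A}\xi_x^{-2}\,d\mu_A<\infty .
\end{equation}
Next take $u_A=e^{sh}$ with $h\in C_c^\infty(\oX_A)$, and optimize over $s\in\bb R$. This gives $|\int\mf L^Ah\,d\mu_A|\le C\|\nabla h\|_{L^2(\mu_A)}$.

By \eqref{invsq}, the drift of $\mf L^A$ lies in $L^2(\mu_A)$. So the same bound holds for the second-order part of $\mf L^A$, which is elliptic with constant coefficients. Also by \eqref{invsq}, $\mu_A(\min_{x\in A}\xi_x\le\delta)=o(\delta^2)$. Multiplying by $\chi_\delta$ therefore extends the bound to all smooth $h$ on the affine hull of $\Xi_A$.

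The Riesz theorem and (F4), after a linear change of variables, now give $\mu_A=\varphi^2d\xi$ with $0\le\varphi\in H^1$. By \eqref{invsq}, $f_A=\varphi\sqrt{\pi_A}$ belongs to $W_A$. Finally, \eqref{faces} with $u_A=e^{h_A}$, together with \eqref{LA}, yields $\mc K(\mu)\le\widetilde{\mc K}(\mu)$. \qed

\end{document}
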